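\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}[athm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hQ}{\hat{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bW}{\overline{\cW}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
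\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\HM}{\mathring{\mathrm{HM}}}
\newcommand{\geo}{^{\mathrm{geo}}}
\newcommand{\sca}[1]{[\![#1]\!]}
\newcommand{\qua}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Cobar}{Cobar}

\title{Integral models for deloopings of Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bianchi described the group completion of the monoid of Hurwitz spaces with monodromies in a partially multiplicative quandle $\Q$ through the double loop space of a space $\bB(\Q,G)$. He computed the rational cohomology ring of $\bB(\Q,G)$ for $\Q$ finite and rationally Poincar\'e and $G$ finite. We give an explicit model for the cochain algebra of $\bB(\Q,G)$ over any commutative ring $R$, with none of these hypotheses. If $\Q$ is $R$-Poincar\'e, the model reduces to the group cochains $C^*(G;R[\Q])$ with one extra term in the differential. It follows that $\bB(\Q,G)$ is formal when $|G|$ is invertible, and that Bianchi's formula holds over a field exactly in this case. We also find a dg bialgebra model for $\Omega\bB(\Q,G)$, and use it to describe the homology ring of the group completion at all primes.
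\end{abstract}
\maketitle

\section{Introduction}
A partially multiplicative quandle (PMQ) $\Q$, in the sense of \cite{Hur1}, records which local monodromies a branched cover of the plane may have and which branch points may collide. The corresponding Hurwitz spaces form a topological monoid $\HM(\Q)$. Let $(\Q,G)$ be a PMQ-group pair, and suppose that the image of the structure map $\fe\colon\Q\to G$ generates $G$. Bianchi \cite[Sections 4 and 5]{Hur3} constructs a simply connected space
$\bB=\bB(\Q,G)\simeq\Hur_+([0,1]^2,\partial[0,1]^2;\Q,G)_{1}$
and a weak equivalence
\[
\Omega B\HM(\Q)\simeq\cG(\Q)\times\Omega^2_0\bB,
\]
where $\cG(\Q)$ is the enveloping group. For $\Q$ finite and rationally Poincar\'e and $G$ finite, he proves in \cite[Theorem 6.1]{Hur3} that
\begin{equation}\label{eq:Bianchi}
H^*(\bB;\bQ)\cong\bQ[\Q]^G.
\end{equation}

The proof of \eqref{eq:Bianchi} needs the higher cohomology of $G$ to vanish, so it does not apply to infinite groups or at primes dividing $|G|$. Moreover, a cohomology ring does not by itself determine the homology of a double loop space. In this article we deal with both points by working with chains and cochains.

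\subsection{Statement of results}
We fix a pair $(\Q,G)$ as above and a nonzero commutative ring $R$. Neither $\Q$ nor $G$ is assumed finite unless we say so.

A PMQ is \emph{$R$-Poincar\'e} if it is locally finite and the components of its Hurwitz space are $R$-homology manifolds \cite[Definition 9.4]{Hur2}. PMQs with trivial product are examples for every $R$, and so are the geodesic PMQs $\fS_d\geo$ of the symmetric groups \cite{Hur4}. An $R$-Poincar\'e PMQ has an intrinsic norm $h\colon\Q\to\mathbb N$. We put $\Q_\nu=h^{-1}(\nu)$ and $\Q_+=\Q\setminus\{1\}$.

Let $R[\Q]$ be the graded ring whose part of degree $2\nu$ consists of all formal linear combinations, possibly infinite, of symbols $\sca a$ with $a\in\Q_\nu$. The product $\sca a\sca b$ is $\sca{ab}$ if $ab$ is defined, and $0$ otherwise. Put $\cA(\Q;R)=R[\Q]^G$. Let $C^*(G;R[\Q])$ be the algebra of normalised group cochains, graded by total degree, with the usual cup product and coboundary $\delta$. For a $(p+1)$-cochain $f$ we define a $p$-cochain $\partial f$ by
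\begin{equation}\label{eq:partial}
(\partial f)(g_1,\dots,g_p)=\sum_{i=0}^p\sum_{c\in\Q_1}(-1)^i
f\big(g_1,\dots,g_i,\gamma_i^{-1}\fe(c)\gamma_i,g_{i+1},\dots,g_p\big)\sca c,
\end{equation}
where $\gamma_i=g_1\cdots g_i$. On $0$-cochains we set $\partial=0$. Both $\delta$ and $\partial$ have total degree $1$. Our main result is the following.

\begin{athm}\label{thm:A}
If $\Q$ is $R$-Poincar\'e, then $C^*(\bB;R)$ is quasi-isomorphic, as a dg algebra, to
\[
\cE=\big(C^*(G;R[\Q]),\ \delta-\partial\big).
\]
In particular $H^*(\bB;R)\cong H^*(\cE)$ as graded rings.
\end{athm}

The next statement strengthens \eqref{eq:Bianchi} and determines the fields over which it holds.

\begin{acor}\label{cor:B}
Let $\Q$ be $R$-Poincar\'e and let $G$ be finite.
\begin{enumerate}
\item If $|G|$ is invertible in $R$, then $C^*(\bB;R)$ is quasi-isomorphic, as a dg algebra, to $\cA(\Q;R)$ with zero differential. If $R=\bQ$ and $\Q$ is finite, then $\bB$ is formal in the sense of Sullivan.
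\item If $\Q$ is finite and $R$ is a field whose characteristic divides $|G|$, then $H^*(\bB;R)$ is nonzero in infinitely many degrees. In particular it is not isomorphic to $\cA(\Q;R)$.
\end{enumerate}
\end{acor}

We deduce Theorem \ref{thm:A} from a larger model which needs no hypothesis on $\Q$.

\begin{athm}\label{thm:C}
For every $\Q$, the space $\bB$ is weakly equivalent to the realisation of the bisimplicial set $N(\Q,G)$ of Definition \ref{defn:N}. The dg algebra $C^*(\bB;R)$ is quasi-isomorphic to the dual of the complex of words $\cC(\Q,G)$ of Definition \ref{defn:C}.
\end{athm}

The Poincar\'e hypothesis cannot be dropped from Theorem \ref{thm:A} or Corollary \ref{cor:B}(1). In Section \ref{sec:nonPoincare} we give a finite PMQ, with $G$ trivial, for which $\bB$ is not formal over any field.

We next pass to loop spaces. For $\Q$ an $R$-Poincar\'e PMQ, let $\cL=\cL(\Q,G)$ be the algebra generated by the group ring $RG$ and by elements $x_a$ of degree $2h(a)-1$, for $a\in\Q_+$, subject to $g^{-1}x_ag=x_{a^g}$. Set $dg=0$, $\Delta g=g\otimes g$ and
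\begin{equation}\label{eq:L}
dx_a=\begin{cases}\fe(a)-1&\text{if }h(a)=1,\\ -\sum_{bc=a}x_bx_c&\text{if }h(a)\ge2,\end{cases}
\qquad \Delta x_a=1\otimes x_a+x_a\otimes\fe(a),
\end{equation}
where $b,c$ range over $\Q_+$.

\begin{athm}\label{thm:D}
If $\Q$ is $R$-Poincar\'e, then $\cL$ is quasi-isomorphic, as a dg bialgebra, to the $R$-chains of a simplicial monoid modelling $\Omega\bB$.
\end{athm}

This determines the homology of the group completion. Below, $\cL^\vee=\Hom_R(\cL,R)$ has the product dual to $\Delta$, and $\BAR\cA$ is the bar construction of a commutative algebra $\cA$, with the shuffle product. We take $\Ext$ in dg modules and put $\Ext^{-n}$ in degree $n$.

\begin{athm}\label{thm:E}
Let $\Q$ be finite and $R$-Poincar\'e.
\begin{enumerate}
\item For $\cL=\cL(\Q,\cG(\Q))$ there is an isomorphism of graded rings
\[
H_*(\Omega_0B\HM(\Q);R)\cong\Ext_{\cL^\vee}(R,R).
\]
\item Suppose that $G$ is finite and that $R$ is a field in which $|G|\neq0$. Let $r$ be the number of conjugacy classes in $\Q_1$. Then, with all $t_i$ in degree $0$,
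\[
H_*(\Omega_0B\HM(\Q);R)\otimes R[\![t_1,\dots,t_r]\!]\cong\Ext_{\BAR\cA(\Q;R)}(R,R).
\]
In particular the ring $H_*(\Omega_0B\HM(\Q);R)$ depends only on $\cA(\Q;R)$.
\end{enumerate}
\end{athm}

We do not evaluate these $\Ext$ groups in closed form in general, and we prove no homological stability theorem.

\subsection{Outline of the article}
Section \ref{sec:model} contains Theorem \ref{thm:C}, whose point-set part is proved in Appendix \ref{sec:deferred}. In Section \ref{sec:Poincare} we find the predual of $\cE$ inside the complex of words, and prove Theorem \ref{thm:A} and Corollary \ref{cor:B}. Theorems \ref{thm:D} and \ref{thm:E} are proved in Sections \ref{sec:loop} and \ref{sec:stable}. Section \ref{sec:nonPoincare} treats PMQs that are not Poincar\'e.

\subsection{Motivation}
For PMQs with trivial product, where branch points cannot collide, much is known. A delooping appears in the withdrawn preprint \cite{EVW2}, and Randal-Williams \cite{RW} made rational computations. Landesman and Levy \cite{LL1,LL2} proved homological stability, and found the stable homology after inverting the order of the group. Nosaka \cite{Nosaka} gave an integral delooping for connected quandles. In the case of trivial product, $\cL$ is the chain algebra of the monoid of Clauwens \cite{Clauwens}, and its coproduct is known from rack cohomology \cite{CFLM}.

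Our concern is with non-trivial products, which are needed for the applications to moduli of curves \cite{Hur4}. Here the cohomology computations that we know of are rational. Das and Petersen \cite{DP} reprove \eqref{eq:Bianchi} for $\fS_d\geo$, and remark that their orbicells give easy access only to rational cohomology. Bianchi \cite{Split} expresses the stable rational cohomology groups of Hurwitz stacks through factorisation homology of $\cA(\fS_d\geo;\bQ)$. The case $\Q=\fS_d\geo$, $R=\bQ$ of our results is close to that work, and we claim no priority for it. Theorems \ref{thm:A}, \ref{thm:D} and \ref{thm:E}(1) apply to $\fS_d\geo$ with integer coefficients.

\subsection{Acknowledgments}
Several of our tools are borrowed. The bisimplicial set $N$ is a relative form of the arrays of \cite{Hur1}, arranged like the double nerve of a crossed module. Proposition \ref{prop:EZ} adapts the classical comparison of Eilenberg and Mac Lane \cite{EML}. The operator $\partial$ is assembled from the known formula for transgression \cite{Willerton}. Section \ref{sec:loop} uses the Boardman--Vogt construction in the form of \cite{BM}, with a coproduct as in \cite{Baues}. The Massey product in Section \ref{sec:nonPoincare} is modelled on those found in moment-angle complexes by Baskakov and by Denham and Suciu \cite{DS}.

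\tableofcontents

\section{A bisimplicial model}\label{sec:model}
We let $G$ act on the left, by ${}^ga=a^{g^{-1}}$, and we abbreviate ${}^{\fe(a)}b$ to ${}^ab$. The action and the map $\fe$ extend to the completion $\hQ$. This is a monoid containing $\Q$, in which
\begin{equation}\label{eq:crossed}
ab={}^ab\cdot a,\qquad \fe({}^ga)=g\,\fe(a)\,g^{-1}.
\end{equation}
A product of elements of $\Q$ is defined in $\Q$ exactly when its value in $\hQ$ lies in $\Q$ \cite[Section 2]{Hur1}. Hence every factor of an element of $\Q$ lies in $\Q$.

Chains are normalised and have coefficients in $R$. We use the following properties of the shuffle map $\nabla$ \cite{EML,EM,DoldPuppe}. It is natural, associative and commutative. It is a map of coalgebras, and the Alexander--Whitney map is a left inverse of it. For a multisimplicial $R$-module, it is a quasi-isomorphism from the total complex to the complex of the diagonal. A quasi-isomorphism between bounded below complexes of free modules is a homotopy equivalence, so we may dualise it.

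\subsection{The bisimplicial set}
\begin{defn}
Let $M$ be the nerve of the category with object set $G$ and one arrow $g\to\fe(a)g$ for each $(a,g)\in\hQ\times G$. We write a $q$-simplex as $m=(g;a_1,\dots,a_q)$ and call $g$ its \emph{source}. Degeneracies insert $1\in\hQ$, and the faces are
\begin{equation}\label{eq:faces}
\begin{gathered}
d_0m=(\fe(a_1)g;a_2,\dots,a_q),\qquad d_qm=(g;a_1,\dots,a_{q-1}),\\
d_jm=(g;a_1,\dots,a_{j+1}a_j,\dots,a_q)\quad\text{for }0<j<q.
\end{gathered}
\end{equation}
By \eqref{eq:crossed}, $M$ is a simplicial monoid under the product
\begin{equation}\label{eq:product}
\begin{gathered}
(g;a_1,\dots,a_q)(g';b_1,\dots,b_q)=(gg';c_1,\dots,c_q),\\
c_j=a_j\cdot{}^{\fe(a_{j-1}\cdots a_1)g}\,b_j.
\end{gathered}
\end{equation}
\end{defn}

Put $\omega(m)=a_q\cdots a_1$. For simplices $m_1,\dots,m_p$ of any dimensions, with sources $g_1,\dots,g_p$, put
\[
\omega(m_1,\dots,m_p)=\omega(m_1)\cdot{}^{g_1}\omega(m_2)\cdots{}^{g_1\cdots g_{p-1}}\omega(m_p)\in\hQ.
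\]
We call the sequence \emph{admissible} if this element lies in $\Q$.

\begin{lem}\label{lem:admissible}
A sequence stays admissible if we pass to a consecutive subsequence, insert a unit, multiply two adjacent entries of equal dimension, or apply a face or a degeneracy to one entry.
\end{lem}
\begin{proof}
Units, products, degeneracies and inner faces do not change $\omega$. The value of $\omega$ on a consecutive subsequence is conjugate to a factor of the old value. For an outer face write the old value as $\alpha c\beta$, where $c$ is the contribution of the label being removed. The new value is $\omega'=\alpha\beta$ for the last face, and $\omega'=\alpha\cdot{}^c\beta$ for $d_0$. By \eqref{eq:crossed} the old value equals ${}^\alpha c\cdot\omega'$ in the first case and $\omega'c$ in the second. So $\omega'$ is a factor of it.
\end{proof}

\begin{defn}\label{defn:N}
Let $N=N(\Q,G)$ be the bisimplicial subset of the nerve of the monoid $M$ for which $N_{p,q}\subseteq(M_q)^p$ consists of the admissible sequences.
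\end{defn}

\begin{prop}\label{prop:comparison}
The spaces $|N(\Q,G)|$ and $\bB(\Q,G)$ are weakly equivalent.
\end{prop}
One should picture $(g;a_1,\dots,a_q)$ as a column of branch points in a square, the lowest of which lies on the bottom side and has label $g$. Formula \eqref{eq:faces} describes collisions within a column, and \eqref{eq:product} describes the collision of two columns. The proof is given in Appendix \ref{sec:deferred}.

\subsection{The complex of words}
Let $\fA=C_*(M)$, with the shuffle product and the augmentation $\epsilon$ sending each vertex to $1$. A \emph{letter} is a nondegenerate simplex of $M$ other than the unit vertex. We speak of \emph{group letters} in dimension $0$, and of \emph{positive letters} otherwise. The normalised bar construction of $\fA$ has a basis of words $[m_1|\cdots|m_p]$ in these letters. Put $\eta_i=\sum_{j\le i}(|m_j|+1)$. The word has degree $\eta_p$, and its boundary is
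\begin{equation}\label{eq:bar}
\begin{aligned}
&\epsilon(m_1)[m_2|\cdots|m_p]+\sum_{i=1}^{p-1}(-1)^{\eta_i}[\cdots|m_im_{i+1}|\cdots]\\
&\quad+(-1)^{\eta_p}\epsilon(m_p)[m_1|\cdots|m_{p-1}]-\sum_{i=1}^p(-1)^{\eta_{i-1}}[\cdots|dm_i|\cdots].
\end{aligned}
\end{equation}
Words containing the unit vertex are read as zero. The coproduct is deconcatenation.

\begin{defn}\label{defn:C}
Let $\cC=\cC(\Q,G)$ be the span of the admissible words. By Lemma \ref{lem:admissible} it is a dg subcoalgebra of the bar construction.
\end{defn}

\begin{prop}\label{prop:EZ}
There is a quasi-isomorphism of dg coalgebras $\cC\to C_*(\diag N)$.
\end{prop}
\begin{proof}
Give $\Tot C_*(N)$ the coproduct sending $x\in N_{p,q}$ to
\[
\sum_{i,j}(-1)^{(p-i)j}\,x|_{[0,i]\times[0,j]}\otimes x|_{[i,p]\times[j,q]}.
\]
Then $\nabla\colon\Tot C_*(N)\to C_*(\diag N)$ is a quasi-isomorphism. It is also a map of coalgebras, since by naturality this can be checked on representable bisimplicial sets. Define a chain map $\cC\to\Tot C_*(N)$ by
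\begin{equation}\label{eq:shuffle}
[m_1|\cdots|m_p]\longmapsto(-1)^{\sum_i(p-i)|m_i|}\,\nabla(m_1\otimes\dots\otimes m_p).
\end{equation}
The terms of the coproduct with a given $i$ form, up to the displayed sign, the Alexander--Whitney map of $M^i\times M^{p-i}$. This is left inverse to $\nabla$, so \eqref{eq:shuffle} is a map of coalgebras.

For fixed $p$, the admissible sequences of $p$ simplices of arbitrary dimensions form a $p$-fold simplicial set, by Lemma \ref{lem:admissible}. Its diagonal is $N_{p,\bullet}$. Hence \eqref{eq:shuffle} is a quasi-isomorphism for each fixed $p$, before normalising in the direction of $p$. The normalised complex is a natural direct summand, so the same holds after normalising. Filtering by $p$ concludes the proof.
\end{proof}

Propositions \ref{prop:comparison} and \ref{prop:EZ} together give Theorem \ref{thm:C}.

\section{The cochain algebra of a Poincar\'e PMQ}\label{sec:Poincare}
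In this section and the next, $\Q$ is $R$-Poincar\'e.

\subsection{Norm filtration}
Filter $\cC$ increasingly by the norm $h(\omega)$ of a word. The differential of $\gr_\nu\cC$ is given by \eqref{eq:bar}, with the two outer faces omitted from each $dm_i$.

\begin{nota}
A positive letter is \emph{pure} if its source is $1$. For $b\in\Q_1$ we write $\xi_b=(1;b)$. For $a\in\Q_\nu$ let $K(a)\subseteq\gr_\nu\cC$ be the subcomplex spanned by the words in pure letters with $\omega=a$. The group $G$ acts on $K_\nu=\bigoplus_{a\in\Q_\nu}K(a)$ by conjugating all labels.
\end{nota}

The complex $K(a)$ is the Fox--Neuwirth complex of $\Hur((0,1)^2;\Q_+)_a$. Indeed, the bisimplices of $N$ with all sources equal to $1$ and with $\omega=a$ are the monodromies of total value $a$ on a rectangular grid, and inner faces are collisions of adjacent rows or columns (see Subsection \ref{subsec:coordinates}). These are the admissible arrays of \cite[Section 6]{Hur1}. The argument of Proposition \ref{prop:EZ} thus shows that $K(a)$ computes the homology of the pair $(|\mathrm{Arr}(\Q)_a|,|\mathrm{NAdm}(\Q)_a|)$ defined there. By \cite[Lemma 9.5 and Proposition 9.7]{Hur2} this homology is $R$, concentrated in degree $2h(a)$; compare the proof of \cite[Proposition 6.3]{Hur3}. Thus
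\begin{equation}\label{eq:Poincare}
H_{2h(a)}(K(a))\cong R,\qquad H_n(K(a))=0\quad\text{for }n\ne2h(a).
\end{equation}
Apart from local finiteness and the norm, this is the only consequence of the Poincar\'e condition that we use.

Each positive letter is uniquely a product $\beta k$ with $\beta$ pure and $k\in G$, and $k\beta={}^k\beta\cdot k$. Let $C_*(G;K_\nu)=B(R,RG,K_\nu)$ be the normalised bar complex. For $\nu\ge1$ define $\pi\colon\gr_\nu\cC\to C_*(G;K_\nu)$ by
\[
\pi[g_1|\cdots|g_p|\beta_1k_1|\cdots|\beta_rk_r]=[g_1|\cdots|g_p]\otimes[\beta_1|{}^{k_1}\beta_2|\cdots|{}^{k_1\cdots k_{r-1}}\beta_r],
\]
and let $\pi$ vanish on the words in which some group letter comes after a positive letter. For $\nu=0$ let $\pi$ be the identity of $C_*(G;R)$.

\begin{lem}\label{lem:pi}
The map $\pi$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
On words of the displayed form, $\pi$ commutes with $d$ by inspection. Suppose that exactly one group letter comes after the first positive letter. Then the two terms of \eqref{eq:bar} that remove it have opposite images under $\pi$, and the other terms map to zero. If there are several such letters, all terms map to zero. So $\pi$ is a chain map.

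Filter the source by the sum of $|m|+1$ over the positive letters $m$, and the target by the degree in $K_\nu$. Both filtrations are finite. Let $V$ be the graded $RG$-bimodule spanned by the positive letters. Consider the iterated bar construction with $r$ copies of $V$, and the augmentation
\[
B(R,RG,V,RG,\dots,V,RG,R)\longrightarrow B(R,RG,V\otimes_{RG}\dots\otimes_{RG}V\otimes_{RG}R).
\]
This is a quasi-isomorphism because $V$ is a free right $RG$-module. It splits as a direct sum according to the $G$-orbit of $\omega$ in $\hQ$. The associated graded of $\pi$ is the sum, over all $r$, of the summands indexed by the orbits in $\Q_\nu$.
\end{proof}

\subsection{A small subcoalgebra}
\begin{defn}
For $a\in\Q$ and $g_1,\dots,g_p\in G\setminus\{1\}$, let $\qua{a;g_1,\dots,g_p}\in\cC$ be the sum of all words such that:
\begin{itemize}
\item the group letters are $g_1,\dots,g_p$, in this order;
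\item each positive letter is of the form $\xi_b$ with $b\in\Q_1$;
\item $\omega=a$.
\end{itemize}
The symbol is zero if some $g_i=1$. Let $\cS\subseteq\cC$ be the span of these elements.
\end{defn}
The sums are finite, non-empty and have disjoint supports, so they form a basis of $\cS$. The degree of $\qua{a;g_1,\dots,g_p}$ is $2h(a)+p$. We keep the notation $\gamma_i=g_1\cdots g_i$.

\begin{lem}\label{lem:S}
The module $\cS$ is a dg subcoalgebra of $\cC$, and its dual is $\cE$.
\end{lem}
\begin{proof}
Cutting a word in two gives
\[
\Delta\qua{a;g_1,\dots,g_p}=\sum_{i=0}^p\ \sum_{b\cdot{}^{\gamma_i}c=a}\qua{b;g_1,\dots,g_i}\otimes\qua{c;g_{i+1},\dots,g_p},
\]
which is dual to the cup product. We sort the terms of \eqref{eq:bar} into four kinds.

\emph{Products of two positive letters.} By \eqref{eq:product} we have
$\xi_b\xi_c=(1;b,{}^bc)-(1;c,b)$.
The assignment $(b,c)\mapsto({}^bc,b)$ permutes the pairs in $\Q_1\times\Q_1$ with a given product $y$. Therefore
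\begin{equation}\label{eq:cancel}
\sum_{bc=y}\xi_b\xi_c=0\quad\text{in }\fA,
\end{equation}
and these terms cancel.

\emph{Products of a group letter and a positive letter.} Put $b'={}^{g_i}b$. The words $[\cdots|g_i|\xi_b|\cdots]$ and $[\cdots|\xi_{b'}|g_i|\cdots]$ have the same $\omega$, and $g_i\xi_b=\xi_{b'}g_i$. The two products occur with signs $(-1)^i$ and $(-1)^{i-1}$, so they cancel.

\emph{Products of two group letters, and the two end terms.} These add up to
\[
\qua{a^{g_1};g_2,\dots,g_p}+\sum_{i=1}^{p-1}(-1)^i\qua{a;\dots,g_ig_{i+1},\dots}+(-1)^p\qua{a;g_1,\dots,g_{p-1}},
\]
which is dual to $\delta$. There are no such terms when $p=0$.

\emph{Boundaries of letters.} We have $d\xi_b=\fe(b)-1$. So a word $[u|\xi_b|v]$, where $u$ contains $i$ group letters, contributes $-(-1)^i[u|\fe(b)|v]$. Put $c={}^{\gamma_i}b$. By \eqref{eq:crossed},
\[
\omega[u|\xi_b|v]=\omega(u)\cdot c\cdot{}^{\gamma_i}\omega(v)=\omega(u)\cdot{}^{\gamma_i\fe(b)}\omega(v)\cdot c=\omega[u|\fe(b)|v]\cdot c.
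\]
Hence these terms add up to
\[
-\sum_{i=0}^p(-1)^i\sum_{\substack{a'c=a\\c\in\Q_1}}\qua{a';g_1,\dots,g_i,\gamma_i^{-1}\fe(c)\gamma_i,g_{i+1},\dots,g_p},
\]
which by \eqref{eq:partial} is dual to $-\partial$.
\end{proof}
In particular $\delta-\partial$ is a derivation of square zero.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:S}, the element
\[
z_a=\qua{a}=\sum_{b_1\cdots b_n=a}[\xi_{b_1}|\cdots|\xi_{b_n}],\qquad n=h(a),
\]
is a cycle of $K(a)$. Its degree $2n$ is the top degree of $K(a)$, so by \eqref{eq:Poincare} the cycles of this degree form a free module of rank one. As $z_a$ has a coefficient equal to $1$, it is a generator. Thus the span $Z_\nu$ of the $z_a$ with $a\in\Q_\nu$ is a $G$-subcomplex of $K_\nu$, and the inclusion is a quasi-isomorphism.

Now
$\pi\qua{a;g_1,\dots,g_p}=[g_1|\cdots|g_p]\otimes z_{a^{\gamma_p}}$,
so $\pi$ maps $\gr_\nu\cS$ isomorphically onto $C_*(G;Z_\nu)$. By Lemma \ref{lem:pi}, the inclusion $\gr_\nu\cS\subseteq\gr_\nu\cC$ is a quasi-isomorphism for every $\nu$. The filtration is exhaustive and bounded below, so $\cS\subseteq\cC$ is a quasi-isomorphism. Dualise and apply Theorem \ref{thm:C}.
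\end{proof}

\subsection{Good and bad primes}
Filtering $\cE$ by the norm gives a multiplicative spectral sequence
\begin{equation}\label{eq:ss}
E_1=H^*(G;R[\Q])\Longrightarrow H^*(\bB;R).
\end{equation}
The filtration is finite in each degree. The differential $d_j$ raises the norm by $j$, and $d_1$ is induced by $-\partial$.

\begin{proof}[Proof of Corollary \ref{cor:B}]
(1) The invariant $0$-cochains form a subalgebra $\cA(\Q;R)\subseteq\cE$ on which $\delta$ and $\partial$ vanish. If $|G|$ is invertible, the inclusion is an isomorphism on $E_1$, and hence a quasi-isomorphism. Over $\bQ$, a commutative dg algebra which is formal as an associative one is formal as a commutative one \cite{Saleh,CPRW}. Applying this to the polynomial forms on $\bB$ gives the last claim.

(2) Let $\ell$ be the characteristic and $n$ the largest norm in $\Q$. Since $\ell$ divides $|G|$, there is a non-nilpotent class $u\in H^*(G;R)$ of positive even degree \cite{Quillen}. It is central in $E_1$. If $v\in E_j$ is central and of even degree, then $d_j(v^\ell)=\ell v^{\ell-1}d_jv=0$, and the class of $v^\ell$ is central in $E_{j+1}$. As $d_j=0$ for $j>n$, all powers of $u^{\ell^n}$ are permanent cycles. They have norm $0$, so no differential hits them.
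\end{proof}

\begin{ex}
Let $\Q=\{1,a\}$ have trivial product, and let $G$ be infinite cyclic, generated by $\fe(a)$. Then $E_1=\Lambda[t]\otimes R[x]/(x^2)$ and $d_1t=-x$, so $\bB$ has the cohomology of $S^3$. This agrees with Segal's identification of $\Omega_0B\HM(\Q)$ with $\Omega^2_0S^2\simeq\Omega^2S^3$.

For $(\fS_d\geo,\fS_d)$ with $d\geq2$ and $R=\mathbb F_2$, the operator $\partial$ sends the sign character to the sum of the transpositions. So the map $\cA(\Q;R)\to H^*(\bB;R)$ need not even be injective.
\end{ex}

\section{A model for the loop space}\label{sec:loop}
We construct a simplicial monoid $W$ modelling $\Omega\bB$, and quasi-isomorphisms of dg bialgebras
\[
C_*(W)\longleftarrow\cW\longrightarrow\bW\longleftarrow\cL.
\]
Informally, $\cW$ is the cobar construction of $\cC$, and $\bW$ arises from it by absorbing the group letters into their neighbours.

\subsection{Strings}
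For a simplicial set $X$ with one vertex, let $\fC X$ be its rigidification. This is a simplicial monoid generated by one cube $(\Delta^1)^{p-1}\to\fC X$ for each $p$-simplex of $X$, $p\ge1$. We use two standard facts, for which see \cite{HTT,RZ}. The classifying space of $\fC X$ is naturally weakly equivalent to $X$. Triangulating the cubes gives a natural quasi-isomorphism $\Cobar C_*(X)\to C_*(\fC X)$.

For $X=N_{\bullet,q}$, the cube of $(m_1,\dots,m_p)$ has one coordinate between each two adjacent entries. At the value $0$ the two entries are multiplied, and at the value $1$ the sequence splits into two factors. A unit entry is deleted, and the two coordinates next to it are replaced by their maximum. If the unit is at an end, the coordinate next to it is forgotten.

Let $W$ be the diagonal of $[q]\mapsto\fC(N_{\bullet,q})$. Its classifying space is weakly equivalent to $|N|$. The monoid $\pi_0W$ is a quotient of $G$ in which $\fe(\Q)$ is trivial, so $W$ is connected. Hence $W$ models $\Omega\bB$.

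\begin{defn}
Let $I=C_*(\Delta^1)$, with vertices $\mu=0$ and $\sigma=1$ and edge $\iota$. Thus $d\iota=\sigma-\mu$ and $\Delta\iota=\mu\otimes\iota+\iota\otimes\sigma$. The maximum induces a coalgebra map $\vee\colon I\otimes I\to I$, with unit $\mu$ and with
\[
\sigma\vee\sigma=\sigma,\qquad\sigma\vee\iota=\iota\vee\sigma=\iota\vee\iota=0.
\]
A \emph{string} is a basis element $m_1t_1m_2\cdots t_{p-1}m_p$ of $\fA\otimes I\otimes\fA\otimes\dots\otimes I\otimes\fA$, for some $p\geq1$. Its \emph{beads} are the pieces into which the symbols $\sigma$ cut it. The strings all of whose beads are admissible span a dg coalgebra, on which we put the product $u\cdot v=u\,\sigma\,v$. Let $\cW$ be its quotient by the relations (i) and (ii) below, and $\bW$ its quotient by all three.
\begin{enumerate}
\item[(i)] $m\,\mu\,m'=mm'$.
\item[(ii)] $t\,1\,t'=t\vee t'$. An initial $1\,t$ or a final $t\,1$ is replaced by the scalar $\epsilon(t)$.
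\item[(iii)] $(mg)\,t\,m'=m\,t\,(gm')$ for $g\in G$.
\end{enumerate}
\end{defn}
Each relation equates two maps of dg coalgebras, and the relations are compatible with the product. So $\cW$ and $\bW$ are dg bialgebras.

Using (i) and (ii) we can remove every $\mu$ and every unit. Hence $\cW$ is the free algebra on the beads $m_1\iota\cdots\iota m_p$ given by the non-empty words of $\cC$. If we replace each generator $g\in G$ by $g-1$, this identifies $\cW$ with $\Cobar\cC$, up to signs of generators. In $\bW$ we can also move all group elements to the right end, so that
\[
\bW\cong T\Big(\bigoplus_{\nu\ge1}s^{-1}K_\nu\Big)\otimes RG
\]
as a graded module. Here $T$ is the tensor algebra and $s^{-1}$ lowers degrees by one. We note the following consequence of (ii) and (iii).
\begin{enumerate}
\item[($*$)] A string without $\mu$ vanishes in $\bW$ if it contains an element of $G$ next to a symbol $\iota$.
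\end{enumerate}

\begin{lem}\label{lem:WtoC}
There is a quasi-isomorphism of dg bialgebras $\cW\to C_*(W)$.
\end{lem}
\begin{proof}
A string with admissible beads defines a map
$\Delta^{|m_1|}\times\Delta^{|t_1|}\times\dots\times\Delta^{|m_p|}\to W$.
Send the string to the image of the shuffle product of the top simplices. This respects (i), (ii) and products, by the description of $\fC$ above. It respects coproducts because $\nabla$ is a coalgebra map.

By associativity and commutativity of $\nabla$, the map factors as
\[
\cW\to\Tot\big([q]\mapsto\Cobar C_*(N_{\bullet,q})\big)\to\Tot\big([q]\mapsto C_*(\fC N_{\bullet,q})\big)\to C_*(W).
\]
The last two maps are quasi-isomorphisms. For the first, filter by the number of symbols $\iota$, that is, by the cobar degree. The associated graded splits according to the lengths $p_1,\dots,p_r$ of the cobar generators. On each summand the map is, up to sign, the tensor product of the maps \eqref{eq:shuffle} for $p_1,\dots,p_r$, followed by an $r$-fold shuffle map. Both are quasi-isomorphisms.
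\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
We filter $\cW$ and $\bW$ by the total norm of a string. On each associated graded piece the differential cannot decrease the number of beads of positive norm, so this number gives a second, finite filtration. The resulting graded pieces split according to the sequence $\nu_1,\dots,\nu_r$ of the positive norms of beads. For $\bW$ the summand is
\begin{equation}\label{eq:piece}
s^{-1}K_{\nu_1}\otimes\dots\otimes s^{-1}K_{\nu_r}\otimes RG,
\end{equation}
with the tensor product differential, up to signs of basis elements.

\begin{lem}\label{lem:WtobW}
The projection $\cW\to\bW$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
In norm $0$ the projection is the bar--cobar resolution $A\to RG$, where $A=\Cobar C_*(G;R)$. The summand of $\cW$ lying over \eqref{eq:piece} is
\[
A\otimes s^{-1}\gr_{\nu_1}\cC\otimes A\otimes\dots\otimes s^{-1}\gr_{\nu_r}\cC\otimes A
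\]
as a graded module. Replacing each $A$ by its quotient $RG$ is a quasi-isomorphism, as we see by filtering by the total degree of the beads of positive norm. The result is $P_{\nu_1}\otimes_{RG}\dots\otimes_{RG}P_{\nu_r}$. Here $P_\nu=RG\otimes s^{-1}\gr_\nu\cC\otimes RG$ carries the two-sided bar differential, in which a group letter at either end is multiplied into the adjacent copy of $RG$.

Filter the projection $P_\nu\to s^{-1}K_\nu\otimes RG$ as in the proof of Lemma \ref{lem:pi}. Its associated graded is a sum of direct summands of the augmentations
\[
B(RG,RG,V,RG,\dots,V,RG,RG)\to V\otimes_{RG}\dots\otimes_{RG}V,
\]
so the projection is a quasi-isomorphism. Its source and target are bounded below, and free as left and as right $RG$-modules. Hence the tensor product of these projections over $RG$ is a quasi-isomorphism onto \eqref{eq:piece}.
\end{proof}

\begin{lem}\label{lem:LtobW}
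The assignments $g\mapsto g$ and
\[
x_a\longmapsto\sum_{b_1\cdots b_n=a}\xi_{b_1}\,\iota\,\xi_{b_2}\cdots\iota\,\xi_{b_n},\qquad b_i\in\Q_1,
\]
define an injective quasi-isomorphism of dg bialgebras $\cL\to\bW$.
\end{lem}
\begin{proof}
By (iii) we get a map of algebras. It is injective, with image the sum of the submodules $s^{-1}Z_{\nu_1}\otimes\dots\otimes s^{-1}Z_{\nu_r}\otimes RG$ of \eqref{eq:piece}. The formulas \eqref{eq:L} hold for $n=1$, since $\xi_b$ is an edge from $1$ to $\fe(b)$. Let $n\ge2$.

In the boundary of the image of $x_a$, the terms containing some $d\xi_{b_i}$ vanish by ($*$). Each $\iota$ is preceded by an odd number of odd symbols, so it contributes $\mu-\sigma$. The terms with $\mu$ cancel by \eqref{eq:cancel}, and those with $\sigma$ give $-\sum_{bc=a}x_bx_c$.

In a term of the coproduct, each symbol $\xi_b$ or $\iota$ goes either left or right. A symbol going left leaves $\fe(b)$ or $\sigma$ in the right factor. A symbol going right leaves $1$ or $\mu$ in the left factor. If some $\xi_b$ goes left and an adjacent $\iota$ goes right, then the right factor vanishes by ($*$). So in a nonzero term, every maximal run of symbols going right begins and ends with a letter. In the left factor such a run becomes $1\mu1\cdots\mu1=1$. This unit is next to a symbol $\iota$ unless the run is the whole string. By ($*$), only the two terms in which all symbols go to the same side survive. They give $x_a\otimes\fe(a)$ and $1\otimes x_a$.

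Thus $\cL$ is a dg subbialgebra of $\bW$. The inclusion is a quasi-isomorphism on each piece \eqref{eq:piece}, because $Z_\nu\subseteq K_\nu$ is one.
\end{proof}

Lemmas \ref{lem:WtoC}, \ref{lem:WtobW} and \ref{lem:LtobW} prove Theorem \ref{thm:D}.

\section{Homology of the group completion}\label{sec:stable}
Let $\Q$ be $R$-Poincar\'e, and let $\cL_0$ be the quotient of $\cL$ by the relations $g=1$, for $g\in G$. It is a dg bialgebra, free as an algebra on one primitive generator for each conjugacy class in $\Q_+$. If $\Q$ is finite, then \eqref{eq:L} shows that $\cL_0^\vee$ is $\BAR\cA(\Q;R)$ with the shuffle product. For trivial products, the next lemma amounts to a theorem of Etingof and Gra\~na \cite{EG}.

\begin{lem}\label{lem:L0}
If $G$ is finite and $|G|$ is invertible in $R$, then $\cL\to\cL_0$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Put $e=|G|^{-1}\sum_gg$. The kernel $J$ is the ideal generated by $1-e$. The algebra $\cL$ is the tensor algebra over $RG$ of the bimodule $U$ spanned by the elements $x_ag$. Insert $1=e+(1-e)$ at both ends and between all tensor factors, and look for the first occurrence of $1-e$. This gives $J=J_0\otimes_{RG}\cL$, where
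\[
J_0=(1-e)RG\ \oplus\ \bigoplus_{k\ge0}(eUe)^{\otimes k}\otimes eU(1-e).
\]
The right $RG$-module $J_0$ is projective, and $J_0e=0$. Filter $J$ by the degree in $J_0$. The homology of the associated graded is $J_0\otimes_{RG}H_*(\cL)$. Since $\fe(\Q_1)$ generates $G$, each $g-1$ is a boundary in $\cL$. So $e$ acts as the identity on $H_*(\cL)$, and this tensor product is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By \cite[Subsection 4.4]{Hur3}, the space $Y=\Omega\bB(\Q,G)$ is weakly equivalent to a connected regular covering of $B\HM(\Q)$ with deck group $G$, and $\pi_1B\HM(\Q)=\cG(\Q)$. Hence $\Omega_0Y$ and $\Omega_0B\HM(\Q)$ have the same Pontryagin ring.

As $\Q$ is finite, one possible choice of $G$ is the finite group $\cG(\Q)/\mathcal K$, where $\mathcal K$ is the kernel of the action on $\Q$. For this choice $|N|$ is simply connected and of finite type. So the higher homotopy groups of $B\HM(\Q)$ are finitely generated, and its universal covering $\tilde Y$ has finite type. By Adams' theorem \cite{Adams} we have an isomorphism of rings
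\begin{equation}\label{eq:Adams}
\Ext_{C^*(\tilde Y;R)}(R,R)\cong H_*(\Omega\tilde Y;R)=H_*(\Omega_0B\HM(\Q);R).
\end{equation}

(1) The group $\cG(\Q)$ is finitely generated, and $\mathcal K$ is central \cite[Lemma 2.13]{Hur1} and of finite index. Therefore every surjective endomorphism of $\cG(\Q)$ is injective. So for $G=\cG(\Q)$ we have $Y\simeq\tilde Y$. By Theorem \ref{thm:D}, the augmented dg algebras $C^*(Y;R)$ and $\cL^\vee$ are quasi-isomorphic, and \eqref{eq:Adams} gives the claim.

(2) By Theorem \ref{thm:D} and Lemma \ref{lem:L0}, the augmented dg algebras $C^*(Y;R)$ and $\BAR\cA(\Q;R)$ are quasi-isomorphic. Corollary \ref{cor:B} gives $\dim H^2(\bB;R)=r$ and $H^3(\bB;R)=0$. So $\pi_1Y=H_2(\bB;\Z)$ has the form $\Z^r\oplus F$, with $F$ finite of order invertible in $R$.

Choose loops representing a basis of $\Z^r$. Using the product of $Y$ we obtain a map $(S^1)^r\times\tilde Y\to Y$, which up to homotopy is the covering with deck group $F$. Since $Y$ is an H-space, $F$ acts trivially on the homology of this covering. By transfer, the map is an $R$-homology equivalence. Hence
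\[
\BAR\cA(\Q;R)\simeq\Lambda[y_1,\dots,y_r]\otimes C^*(\tilde Y;R),\qquad|y_i|=1.
\]
The $\Ext$ algebra of the first factor is $R[\![t_1,\dots,t_r]\!]$, in degree $0$. That of the second is given by \eqref{eq:Adams} and is finite dimensional in each degree, so the K\"unneth formula gives the isomorphism. We recover $H_*(\Omega_0B\HM(\Q);R)$ by dividing out the maximal ideal of the degree $0$ part.
\end{proof}

\begin{ex}
Let $R$ be a field of characteristic different from $2$ and $3$. Then $\cA(\fS_3\geo;R)\cong R[x]/(x^3)$. The partial monoid $\{0,1,2\}\subset\mathbb N$ has the same algebra, and for it, with $G$ trivial, $|N|$ is the symmetric square $\mathbb{CP}^2$ of $S^2$. Hence
\[
H_*(\Omega_0B\HM(\fS_3\geo);R)\cong H_*(\Omega_0^2\mathbb{CP}^2;R)\cong H_*(\Omega^2S^5;R).
\]
\end{ex}

\begin{ex}
If $\Q$ is finite with trivial product, then $\cA(\Q;R)$ is the cohomology ring of $\bigvee_rS^2$. In the setting of Theorem \ref{thm:E}(2) we obtain the homology of $\Omega^2_0\bigvee_rS^2$, in agreement with \cite{LL2}. Products of distinct generators vanish here, so for $r\ge2$ these relations should be added to the presentation in \cite[Subsection 6.5]{Hur3}.
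\end{ex}

\section{PMQs that are not Poincar\'e}\label{sec:nonPoincare}
Let $\Theta=\{0,1,\infty\}$ be the commutative monoid in which $0$ is neutral, $\infty$ is absorbing and $1+1=\infty$. For a simplicial complex $\Gamma$ on $\{1,\dots,n\}$ put
\[
\Q_\Gamma=\big\{x\in\Theta^n\ :\ \{i:x_i=\infty\}\in\Gamma\big\}.
\]
This set is closed under taking summands. It is therefore a finite abelian PMQ, in which a sum is defined when it lies in $\Q_\Gamma$. We take $G$ trivial.

\begin{prop}\label{prop:nonformal}
The space $\bB(\Q_\Gamma,1)$ is weakly equivalent to the polyhedral product
\[
\bigcup_{\tau\in\Gamma}\ \prod_{i\in\tau}D^3\times\prod_{i\notin\tau}S^2.
\]
Its cohomology contains $\tilde H^{*-2n-1}(\Gamma;R)$ as a direct summand. For a suitable graph $\Gamma$, its cochain algebra is not formal over any field.
\end{prop}
\begin{proof}
A bisimplex of $N(\Q_\Gamma,1)$ is an array in $\Theta^n$ whose sum lies in $\Q_\Gamma$. So $|N(\Q_\Gamma,1)|$ is the polyhedral product of the pair $(|N(\Theta,1)|,|N(\{0,1\},1)|)$, where $\{0,1\}$ has trivial product. The smaller space is $S^1\wedge S^1$. The larger one is a connected monoid satisfying $3x=2x$. The same identity holds in its homotopy groups, so it is contractible. Proposition \ref{prop:comparison} gives the first claim.

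Model $(D^3,S^2)$ by $(\Delta^3/\Lambda^3_0,\Delta^2/\partial\Delta^2)$. The shuffle map then gives a quasi-isomorphism from the cochain algebra of the polyhedral product to
\[
\bigotimes_{i=1}^nR\{1,u_i,v_i\}\Big/\Big(\prod_{i\in\tau}v_i:\tau\notin\Gamma\Big),\qquad|u_i|=2,\quad du_i=v_i,
\]
where within each factor all products of $u_i$ and $v_i$ vanish. The monomials with a given set of indices $J$ span a shift of the augmented cochain complex of the full subcomplex $\Gamma_J$. This gives the second claim.

Let $\Gamma$ be the graph on $\{1,\dots,6\}$ with edges $\{i,j\}$ for $|i-j|\ge2$. The cocycles $\alpha=u_1v_2$, $\beta=v_3u_4$ and $\gamma=v_5u_6$ satisfy $\alpha\beta=0$ and $\beta\gamma=d(u_3u_4v_5u_6)$. Their Massey product therefore contains the class of $\pm u_1v_2u_3u_4v_5u_6$, which corresponds to the cochain dual to the edge $\{2,5\}$. This edge lies on the cycle $2,5,1,4$, so the class is nonzero. The component of the indeterminacy with index set $\{1,\dots,6\}$ is
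\[
\alpha\cdot\tilde H^0(\Gamma_{\{3,4,5,6\}})+\tilde H^0(\Gamma_{\{1,2,3,4\}})\cdot\gamma.
\]
It vanishes because both subgraphs are connected. So the Massey product does not contain zero.
\end{proof}
For trivial $G$ the algebra $\cE$ has zero differential, so no model of that form can exist for this PMQ.

\appendix
\section{Deferred proofs}\label{sec:deferred}
We prove Proposition \ref{prop:comparison}. Configurations in $\bB$ may contain points with trivial monodromy, which $N$ does not record. We first add such points to $N$, and then compare the two topologies.

\subsection{Points with trivial monodromy}
Regard $x\in N_{p,q}$ as a labelling of $\{1,\dots,p\}\times\{0,\dots,q\}$. If the $i$th entry of $x$ is $(g;a_1,\dots,a_q)$, then the label of $(i,0)$ is $g$ and that of $(i,j)$ is $a_j$.

Let $L_{p,q}$ be the set of all subsets of $\{1,\dots,p\}\times\{0,\dots,q\}$. A face $d_i$ merges the columns, or the rows, numbered $i$ and $i+1$. Whatever is merged into column $0$, column $p+1$ or row $q+1$ is discarded. Degeneracies insert empty columns or rows. Under union, $L$ is a bisimplicial monoid. Let $N^+\subseteq N\times L$ consist of the pairs $(x,S)$ such that $S$ contains all positions whose label is not $1$. This is a bisimplicial subset, and $L$ acts on it by union.

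\begin{lem}\label{lem:inert}
The projection $|N^+|\to|N|$ is a weak equivalence.
\end{lem}
\begin{proof}
The monoid $|L|$ is connected and all its elements are idempotent. So its homotopy groups vanish; this is the argument of Beilinson and Drinfeld for Ran spaces. Hence the inclusion of $|N^+|$ in the bar construction $|B(*,L,N^+)|$ is a weak equivalence.

It remains to show that $B(*,L_{p,q},N^+_{p,q})\to N_{p,q}$ is a weak equivalence for all $p,q$. The preimage of $x$ is the nerve of a category whose objects are the allowed sets $S$, with one arrow $S\to S\cup S'$ for each $S'\in L_{p,q}$. Taking for $S'$ the set of all positions gives a natural transformation from the identity to a constant functor. So this nerve is contractible.
\end{proof}

\subsection{Coordinates on $\bB$}\label{subsec:coordinates}
By \cite[Definition 5.1]{Hur3}, a point of $\bB$ is a finite subset of $[0,1]^2$ containing the corner $0$, with monodromy in $\Q$ around interior points and in $G$ around boundary points. The total $G$-valued monodromy is trivial, and the product of the monodromies along a curve in $(0,1)^2$ enclosing all interior points is defined in $\Q$.

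Since the total monodromy is trivial, we may work on the sphere. Put $\Pi=(0,1)\times(-1,1)$. Choose an orientation preserving homeomorphism $S^2\setminus\{0\}\cong\Pi$ that takes $[0,1]^2\setminus\{0\}$ to $(0,1)\times[0,1)$. A point $\fc\in\bB$ becomes a finite, possibly empty set $P\subset(0,1)\times[0,1)$ with a monodromy on $\Pi\setminus P$, based in the lower half of $\Pi$.

Let $0=x_0<\dots<x_{p+1}=1$ and $0=y_0<\dots<y_{q+1}=1$ list $0$, $1$ and the coordinates of the points of $P$. Call $\varepsilon>0$ \emph{small} for $\fc$ if it is less than half of every gap in these two lists. Consider the open $\varepsilon$-squares around the points of $P$ and the open $\varepsilon$-collar of $\partial\Pi$, in the maximum metric. Let $\fU_\varepsilon(\fc)\subseteq\bB$ consist of the configurations which
\begin{itemize}
\item are supported in these squares and this collar, and meet every square;
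\item have the same monodromy as $\fc$ on the complement of the squares and the collar, including the $\Q$-valued monodromy around each interior square.
\end{itemize}
These are the normal neighbourhoods of \cite[Section 3]{Hur2}, formed with a cofinal family of discs; the collar corresponds to a punctured disc around $0$. They form a basis of the topology of $\bB$.

The \emph{standard loop} of $(x_i,y_j)$ comes from the lower half of $\Pi$, runs upwards just to the left of the line $x=x_i$, turns right and circles the point clockwise. A monodromy is freely determined by its values on the standard loops of the points of $P$ \cite[Section 3]{Hur1}. Collisions change these values as follows.
\begin{itemize}
\item Two vertically adjacent points, with labels $a$ below and $a'$ above, merge to a point with label $a'a$. If the lower one is on the bottom side and has label $g$, the new label is $\fe(a')g$.
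\item Let the columns $(g;a_1,\dots,a_q)$ and $(g';b_1,\dots,b_q)$ merge. To reach the $j$th point of the right column from the left of both columns, we cross the left column just below its $j$th point. This path differs from the standard one by the clockwise loop around the lower points of the left column, whose monodromy is $\fe(a_{j-1}\cdots a_1)g$. So the new labels are given by \eqref{eq:product}.
\item If the top row, the first column or the last column leaves $\Pi$, the other labels are unchanged.
\end{itemize}
These are the face maps of $N$. Merging all columns and all interior rows shows that the product of the interior monodromies is $\omega$.

Parametrise $\Delta^p$ by $0\le x_1\le\dots\le x_p\le1$. Each point of $|N^+|$ has a unique representative consisting of a nondegenerate bisimplex $(x,S)$ and an interior point $((x_i),(y_j))$ of $\Delta^p\times\Delta^q$. Here nondegenerate means that $S$ meets each of the columns $1,\dots,p$ and each of the rows $1,\dots,q$. Send this point to the configuration with support $\{(x_i,y_j):(i,j)\in S\}$ whose values on standard loops are the labels of $x$. By the above, this defines a bijection $u\colon|N^+|\to\bB$.

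\subsection{Proof of Proposition \ref{prop:comparison}}
By Lemma \ref{lem:inert} it suffices to show that $u$ is a weak equivalence. Let $\sqcap$ be the union of the left, top and right sides of $[0,1]^2$. A pair $\lambda$ of continuous nondecreasing self-maps of $[0,1]$ fixing the endpoints acts on the coordinates of each $\Delta^p\times\Delta^q$, and hence on $|N^+|$. If $w$ has support $P$, then $\lambda w$ has support $\lambda(P)\setminus\sqcap$.

Fix $w\in|N^+|$ with support $P$, and let $\varepsilon$ be small for $u(w)$. Let $V_\varepsilon(w)\subseteq[0,1]^2$ be the open $\varepsilon$-neighbourhood of $P\cup\sqcap$. The points of $|N^+|$ supported in $V_\varepsilon(w)$ form an open set $O_\varepsilon(w)$, as one checks on each closed cell. Let $U_\varepsilon(w)$ be the path component of $w$ in $O_\varepsilon(w)$. It is open as well.

Let $\kappa$ be the pair of piecewise linear maps collapsing the closed $\varepsilon$-neighbourhood of each $x_i$ to $x_i$, and that of each $y_j$ to $y_j$. Put $\kappa_s=(1-s)\,\mathrm{id}+s\kappa$. These maps preserve $V_\varepsilon(w)$. They give a deformation retraction of $O_\varepsilon(w)$ onto the set of points supported in $P$. This set meets each cell in finitely many points, so it is discrete. Hence
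\[
U_\varepsilon(w)=\{w'\in O_\varepsilon(w):\kappa w'=w\},
\]
and $U_\varepsilon(w)$ is contractible.

For $w'\in O_\varepsilon(w)$ and $s<1$, the maps $\kappa_s$ move the support by an isotopy within the squares and the collar. At $s=1$ the labels change by iterated face maps, which by Subsection \ref{subsec:coordinates} compute the effect of the collisions. So $u(\kappa w')$ is obtained from $u(w')$ by merging the points in each square and forgetting those in the collar. It follows that
\[
u(U_\varepsilon(w))=\fU_\varepsilon(u(w)).
\]
In particular $u$ is continuous.

The homotopy $\kappa_s$ is also continuous for the topology of $\bB$. To see this, fix $w'$ and $s$, and let $\eta$ be small for $u(\kappa_sw')$. By uniform continuity there is $\delta$, small for $u(w')$, such that $\kappa_{s'}(V_\delta(w'))\subseteq V_\eta(\kappa_sw')$ whenever $|s'-s|<\delta$. The points $\kappa_{s'}w''$ with $w''\in U_\delta(w')$ and $|s'-s|<\delta$ then form a path connected subset of $O_\eta(\kappa_sw')$ containing $\kappa_sw'$. So they lie in $U_\eta(\kappa_sw')$, which proves continuity. Therefore $\fU_\varepsilon(u(w))$ is contractible too.

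Thus $\bB$ has a basis of contractible open sets whose preimages under $u$ are contractible. A map which is a weak equivalence over each member of a basis is a weak equivalence \cite[Theorem 6]{McCord}. This completes the proof.\qed

\end{document}
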